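# From narrow channels to white-noise SPDEs on graphs: renormalized limits, a sharp threshold, and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive SPDEs on graphs driven by multiplicative space-time white noise as limits of stochastic reaction-diffusion equations in narrow planar channels. The coefficients of the limit generally differ from those of the channel equation. They are obtained by running the flow $\partial_qH=\frac12HH''$ for a time $\kappa$ determined by the width of the channel and the correlation length of the noise. We need only continuity of the noise coefficient and a growth condition that is sharp. In particular, the result continues past the time at which the Lipschitz theory of the two-dimensional stochastic heat equation breaks down, and there a smooth noise coefficient becomes a square root. We also prove a large deviation principle with a renormalized action.

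## 1. Introduction

### 1.1 Setting

Let $G\subset\mathbb R^2$ be a smooth bounded domain satisfying the geometric hypotheses of [CH, §2.1]. Collapsing each connected component of each vertical cross-section to a point gives a finite metric graph $\Gamma$. Let $L^2_\Gamma\subset L^2(G)$ be the space of functions that are constant on these components. The orthogonal projection $P$ onto $L^2_\Gamma$ averages over components.

Let $\mathcal L_\epsilon=\frac12(\partial_x^2+\epsilon^{-2}\partial_y^2)$, with conormal boundary conditions, and let $S_\epsilon(t)$ be its semigroup. Let $\bar L$ be the Freidlin–Wentzell operator on $\Gamma$ [FW], with semigroup $\bar S(t)$. On an edge with cross-sectional length $l(x)$ it acts as $\frac1{2l}(lf')'$, with Kirchhoff conditions at the vertices. We use the following result ([CF]; see [CH, Theorem 2.3]):
$$S_\epsilon(t)f\to\bar S(t)Pf\ \text{ in }L^2(G)\text{ as }\epsilon\to0,\qquad t>0,\ f\in L^2(G).\tag{1}$$

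Fix an even probability density $\rho\in C_c^\infty(\mathbb R^2)$ and a cylindrical Wiener process $W$ on $L^2(\mathbb R^2)$. Put
$$\rho_\epsilon(x,y)=\epsilon\delta^{-2}\rho(x/\delta,\epsilon y/\delta),\qquad W^\epsilon=\rho_\epsilon*W,\qquad R_\epsilon=\rho_\epsilon*\rho_\epsilon .$$
We study the Itô equation
$$du=(\mathcal L_\epsilon u+b(u))\,dt+\sqrt\eta\,\sigma(u)\,dW^\epsilon\quad\text{on }[0,T]\times G,\qquad u(0)=u_0.\tag{2}$$
On the channel $\{(x,\epsilon y):(x,y)\in G\}$, this is $\partial_tu=\frac12\Delta u+b(u)+\sqrt{\eta\epsilon}\,\sigma(u)\xi_\delta$, where $\xi_\delta$ is space-time white noise mollified in space at scale $\delta$. This is the normalization of [CF, CH].

We make two assumptions.

**(A1)** $I\subset\mathbb R$ is a closed interval, possibly unbounded, with nonempty interior $I^\circ$. The function $\sigma$ is continuous on $I$, positive on $I^\circ$, and zero at the finite endpoints. The number $\beta=\limsup_{|a|\to\infty}\sigma(a)/|a|$ is finite, with $\beta=0$ if $I$ is bounded. The drift $b$ is Lipschitz, and $u_0:G\to I$ is bounded and measurable.

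**(A2)** The parameters $(\epsilon,\delta,\eta)\in(0,1]^3$ run through a sequence along which
$$\gamma:=\frac{\eta\epsilon}{4\pi}\to0,\qquad \frac\delta\epsilon\to0,\qquad \gamma\log\delta^{-2}\to\kappa\in[0,\infty),\qquad\text{with }\ \beta^2\kappa<1 .$$

A *solution* of (2) is an $I$-valued predictable mild solution, on any stochastic basis, with $\sup_{t,z}\mathbb E|u_t(z)|^p<\infty$ for every $p$. There is exactly one if $\sigma$ is Lipschitz and $b$ does not point out of $I$ at its endpoints. Our results hold for every choice of solutions.

### 1.2 Previous results

Cerrai and Freidlin [CF] proved convergence to an SPDE on $\Gamma$ for additive trace-class noise. Cerrai and Hsu [CH] allowed additive noise whose covariance lies in any finite Schatten class, and proved a large deviation principle. Cui and Sheng [CS] proved large deviations for Lipschitz multiplicative noise of bounded pointwise variance. In these works the noise is fixed, the limiting noise is coloured, and $b,\sigma$ are unchanged in the limit. Fan [F] derived white-noise SPDEs on graphs from particle systems.

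The obstacle to white noise is that it is critical in two dimensions. In the plane, with logarithmically attenuated noise, the linear equation has a phase transition [CSZ]. For $b=0$ and $\kappa\operatorname{Lip}(\sigma)^2<1$, Dunlap and Gu [DGu] described the one-point law by a forward-backward SDE and found the flow (3) below. Dunlap and Graham [DG1, DG2] extended this to Lipschitz $\sigma$ with $\beta^2\kappa<1$ and $\kappa<\overline Q(\sigma)$. Here $\overline Q(\sigma)\ge\operatorname{Lip}(\sigma)^{-2}$ is the time up to which $\sqrt H$ stays Lipschitz. In that setting the macroscopic limit is deterministic, with Gaussian fluctuations [DG3]. See [CD] for long-range correlated noise.

### 1.3 Results

Call a continuous, square-integrable, $I$-valued martingale $(X_s,\mathcal G_s)_{0\le s\le\kappa}$ *self-consistent* if
$$\mathbb E[(X_{s'}-X_s)^2\mid\mathcal G_s]=(s'-s)\,\mathbb E[\sigma^2(X_\kappa)\mid\mathcal G_s],\qquad s<s'.$$
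This is a weak form of the Dunlap–Gu equation. No Markov property or regularity is assumed.

**Theorem 1 (the flow).** *Assume (A1), $\kappa>0$ and $\beta^2\kappa<1$.*

*(i) The problem*
$$\partial_qH=\tfrac12H\,\partial_a^2H,\qquad H(0,\cdot)=\sigma^2\tag{3}$$
*has exactly one solution that is continuous on $[0,\kappa]\times I$, smooth and positive on $(0,\kappa]\times I^\circ$, zero at the finite endpoints of $I$, and $O(1+a^2)$.*

*(ii) Let $X^a$ solve $dX_s=\sqrt{H(\kappa-s,X_s)}\,dB_s$ with $X_0=a$, stopped at the endpoints of $I$. Then $X^a$ is self-consistent. Conversely, conditionally on $\mathcal G_0$, every self-consistent martingale has the law of $X^a$ with $a=X_0$.*

Put $\mathcal R_\kappa f(a)=\mathbb Ef(X^a_\kappa)$ and $\mathcal R_0f=f$. The *renormalized coefficients* are
$$b_\kappa=\mathcal R_\kappa b,\qquad\sigma_\kappa=\sqrt{\mathcal R_\kappa(\sigma^2)}=\sqrt{H(\kappa,\cdot)} .$$
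Let $H^{-1}_\Gamma$ be the completion of $L^2_\Gamma$ in the norm $\|(1-\bar L)^{-1/2}f\|_{L^2}$, and let
$$\mathcal X=C([0,T];H^{-1}_\Gamma)\cap L^2(0,T;L^2_\Gamma).$$

**Theorem 2 (the graph limit).** *Assume (A1), (A2) and $\eta=1$, so that $\epsilon\to0$ and $\kappa=\lim\frac\epsilon{2\pi}\log\frac1\delta$. Then the laws of $Pu$ are tight on $\mathcal X$. Every limit point is the law of an $I$-valued mild solution of*
$$d\bar u=(\bar L\bar u+b_\kappa(\bar u))\,dt+\sigma_\kappa(\bar u)\,d\bar W,\qquad\bar u(0)=Pu_0,\tag{4}$$
*where $\bar W$ is a cylindrical Wiener process on $L^2_\Gamma$.*

*If $\sigma_\kappa$ is locally Lipschitz on $I$, then (4) has a unique solution and $Pu$ converges to it in law. This holds whenever $I=\mathbb R$ and $\kappa>0$. It also holds whenever $\sigma$ is Lipschitz and $\kappa<\overline Q(\sigma)$.*

If $\delta$ is a power of $\epsilon$, then $\kappa=0$ and the coefficients are unchanged. If $\kappa>0$, even additive noise $\sigma\equiv1$ changes the equation: $b_\kappa$ is the convolution of $b$ with a Gaussian of variance $\kappa$.

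**Theorem 3 (thresholds).**

*(a) Let $I=[0,\infty)$, $\sigma(a)=\beta a$, $b=0$ and $\eta=1$. If $\beta^2\kappa<1$, then $\sigma_\kappa(a)=\beta a/\sqrt{1-\beta^2\kappa}$. If (A2) holds except that $\beta^2\kappa\ge1$, then $\int_Gu_t\to0$ in probability for every $t>0$.*

*(b) Suppose $\min I=0$, $\sigma'(0)=\lambda>0$, $\sigma(a)\le\lambda a$ on $I$, and $\beta^2\kappa<1$. If $\lambda^2\kappa<1$, then $\sigma_\kappa(a)\le Ca$. If $\lambda^2\kappa>1$, then $c\sqrt a\le\sigma_\kappa(a)\le C\sqrt a$ near $0$.*

*(c) Let $I=[0,1]$ and $\kappa>0$. For every $\sigma$ as in (A1), the renormalization of $\Lambda\sigma$ converges uniformly, as $\Lambda\to\infty$, to the Wright–Fisher coefficient $\sqrt{a(1-a)/\kappa}$.*

By (a), the condition $\beta^2\kappa<1$ cannot be improved. By (b), Theorem 2 reaches beyond $\overline Q(\sigma)$. For example, the smooth coefficient $\lambda a(1-a)$ produces a noise of branching type on the graph once $\lambda^2\kappa>1$. Part (c) is an analogue of a theorem on hierarchically interacting diffusions [BCGH].

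**Theorem 4 (large deviations).** *Assume (A1) and (A2), with $I=\mathbb R$, $\sigma$ bounded and Lipschitz, $\epsilon\to0$ and $\eta\to0$. Any $\kappa\in[0,\infty)$ is allowed. Then $Pu$ satisfies the large deviation principle on $\mathcal X$ with speed $1/\eta$ and good rate function*
$$J(f)=\frac12\int_0^T\|\varphi_t\|_{L^2}^2\,dt\quad\text{if}\quad\partial_tf=\bar Lf+b_\kappa(f)+\sigma_\kappa(f)\varphi,\quad f(0)=Pu_0$$
*in the mild sense for some $\varphi\in L^2(0,T;L^2_\Gamma)$, and $J(f)=\infty$ otherwise.*

Hairer and Weber [HW] found a modified drift in the action of the Allen–Cahn equation with additive noise. Here the diffusion coefficient is renormalized as well.

**Theorem 5 (fixed domain).** *Assume (A1), (A2) and $\epsilon=1$. Let $\bar u$ solve the Neumann problem $\partial_t\bar u=\frac12\Delta\bar u+b_\kappa(\bar u)$, $\bar u(0)=u_0$. For every continuous $f=O(1+a^2)$ and every bounded measurable $\phi$,*
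$$\int_0^T\!\!\int_G\phi\,f(u)\longrightarrow\int_0^T\!\!\int_G\phi\,(\mathcal R_\kappa f)(\bar u)\qquad\text{in }L^1(\Omega).$$

This removes both the Lipschitz assumption and the restriction $\kappa<\overline Q(\sigma)$ from the scalar two-dimensional theory, and it allows a reaction term. It concerns space-time averages on a bounded domain, whereas [DGu, DG1] treat fixed points in the plane.

We do not prove uniqueness in law for (4) in the square-root regime, so there Theorem 2 identifies limit points only. See [LXY] for recent work on this uniqueness question on the line.

**Method.** As in [DGu], we follow the heat-smoothed solution through exponentially separated scales. We do so at a *uniformly random* space-time point. An exact variance identity then shows that every limit of this process is self-consistent, and Theorem 1 identifies it. No stability or decorrelation estimate for (2) is used, which is why no Lipschitz condition is needed. Proving weak uniqueness of forward-backward equations by comparison goes back to [MZZ]. The passage from local equilibrium to large deviations follows the scheme used for hydrodynamic limits [KOV].

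**Notation.** Limits and $o(1)$ refer to the sequence in (A2), and the constants $c,C$ are uniform along it. We write $S=S_\epsilon$ and $h=\sigma^2$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $|\cdot|_p$ is the norm of $L^p(\Omega)$. Functions on $G$ are extended by zero, and $d(z)=\operatorname{dist}(z,\partial G)$.

## 2. Proof of Theorem 1

If $H_1$ is a subsolution and $H_2$ a supersolution of the equation in (3), then $w=H_1-H_2$ satisfies
$$2\partial_qw\le H_2w''+H_1''w=H_1w''+H_2''w.$$
So the comparison principle holds on a compact rectangle whenever one function is nonnegative and the other has a bounded second derivative. Also, if $Q$ is a quadratic polynomial with $Q''=2c$, then $Q/(1-cq)$ is an exact solution (cf. [DG2]).

**Step 1: a priori bounds.** Let $X$ be self-consistent. By $L^2$-continuity we may pass to the usual augmentation of the filtration. Let $Y_s$ be the càdlàg version of $\mathbb E[h(X_\kappa)\mid\mathcal G_s]$. Self-consistency says that $X_s^2-\int_0^sY$ is a martingale, so $d\langle X\rangle_s=Y_s\,ds$.

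For $Q$ as above, $\mathbb E[Q(X_\kappa)\mid\mathcal G_s]=Q(X_s)+c(\kappa-s)Y_s$. Hence, if $c\kappa<1$,
$$h\le Q\text{ on }I\quad\Longrightarrow\quad Y_s\le\frac{Q(X_s)}{1-c(\kappa-s)},\tag{5}$$
and the same holds with both inequalities reversed.

Fix $c_1\in(\beta^2,1/\kappa)$, and let $\bar h$ be the infimum of all $Q\ge h$ with $Q''=2c_1$. Then $\bar h=O(1+a^2)$. It is continuous on $I^\circ$, because $\bar h-c_1a^2$ is concave. It tends to $0$ at a finite endpoint $a_0$, because for each $\alpha>0$ we have $h\le\alpha+C_\alpha|a-a_0|+c_1(a-a_0)^2$ on $I$. By (5),
$$Y_s\le U(\kappa-s,X_s),\qquad U(q,a):=\frac{\bar h(a)}{1-c_1q}.$$

If $[a_1,a_2]\subset I^\circ$, then $h\ge c(a-a_1)(a_2-a)$ on $I$ for some $c>0$. We call such a polynomial a *cap*. By the reverse form of (5), every compact $I'\subset I^\circ$ has a constant $m(I')>0$, independent of $X$, such that $Y_s\ge m(I')$ whenever $X_s\in I'$. By right-continuity these bounds hold almost surely for all $s$.

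**Step 2: existence.** Take compact intervals $I_n\uparrow I^\circ$. On the parabolic boundary of $[0,\kappa]\times I_n$ choose smooth positive data $g_n^\pm\le U+1/n$, constant near the corners, such that:

- on the bottom, $g_n^-\le h\le g_n^+$, and $g^\pm_n\to h$ locally uniformly in $I^\circ$;
- on the sides, $g_n^-\le m(I_n)$ and $g_n^+\ge U$.

For $w=\log H$ the equation is $\partial_qw=\frac12(e^ww')'$. By the maximum principle it is uniformly parabolic for such data. So the Dirichlet problems have positive solutions $H_n^\pm\in C^{1,2}([0,\kappa]\times I_n)$ [LSU, Chapter V].

Comparison with the quadratic solutions gives $H_n^\pm\le U+C/n$. Comparison with caps gives locally uniform positive lower bounds. The equations are therefore locally uniformly parabolic, uniformly in $n$. Interior Hölder and Schauder estimates, and the usual barriers at $q=0$, give subsequences converging locally uniformly on $[0,\kappa]\times I^\circ$. The limits $H^\pm\le U$ are solutions in the class described in (i).

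**Step 3: uniqueness.** Let $H_1,H_2$ be two solutions in that class, and put $\Phi(q,a)=\int_0^q(H_1-H_2)(q',a)\,dq'$. Integrating $2\partial_q\log H_i=H_i''$ gives $\Phi''=2(\log H_1-\log H_2)$ on $I^\circ$. Therefore
$$\partial_q\Phi=H_1-H_2=A\,\Phi'',\qquad 0<A\le\tfrac12\max(H_1,H_2)\le C(1+a^2).$$
The function $\Phi$ is $O(1+a^2)$, and it vanishes at $q=0$ and at finite endpoints. For large $C'$ and every $\alpha>0$, the maximum principle gives $|\Phi|\le\alpha e^{C'q}(1+a^2)^2$. Thus $\Phi=0$. This proves (i), and $H^+=H^-=H$.

**Step 4: identification of $Y$.** Fix $s_0$ and work on the event $\{X_{s_0}\in I_n\}$. Let $\tau$ be the first time from $s_0$ on at which $X\in\partial I_n$, capped at $\kappa$. Put $D_s=Y_s-H_n^+(\kappa-s,X_s)$. By Itô's formula, on $[s_0,\tau]$,
$$dD_s=-\tfrac12(H_n^+)''(\kappa-s,X_s)\,D_s\,ds+d(\text{local martingale}).$$
So $D_s\exp\big(\frac12\int_{s_0}^s(H_n^+)''\big)$ is a bounded martingale there. The choice of data gives $D_\tau\le0$, hence $D_{s_0}\le0$. In the same way $Y_{s_0}\ge H_n^-(\kappa-s_0,X_{s_0})$.

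Letting $n\to\infty$ gives $Y_s=H(\kappa-s,X_s)$ when $X_s\in I^\circ$. At an endpoint both sides vanish.

**Step 5: the law.** It follows that $X$ is a weak solution of the SDE in (ii). As an $I$-valued martingale, it is absorbed at the endpoints. The coefficient has linear growth and is locally Lipschitz on $[0,\kappa)\times I^\circ$. So the absorbed solution exists, is pathwise unique, and has all moments. This identifies the conditional law of $X$. Finally, Itô's formula and (3) show that $H(\kappa-s,X^a_s)$ is a martingale, so $X^a$ is self-consistent. ∎

Solutions driven by the same Brownian motion are ordered martingales, so $\mathbb E|X^a_\kappa-X^{a'}_\kappa|=|a-a'|$. Hence $b_\kappa$ is Lipschitz. Using also the moment bounds, $\mathcal R_\kappa$ preserves the class of continuous functions that are $O(1+a^2)$.

## 3. Kernel and moment estimates

Let $K_r(z,w)$ be the symmetric Markov kernel of $S(r)$. Let $g_r(x,y)=\frac\epsilon{2\pi r}e^{-(x^2+\epsilon^2y^2)/2r}$ be the corresponding kernel on $\mathbb R^2$.

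**Lemma 6.** *Uniformly in $\epsilon\in(0,1]$ and $0<r\le2T$,*
$$K_r(z,w)\le C(\epsilon/r+r^{-3/4}),\tag{6}$$
$$K_r(z,w)\le Cr^{-1}e^{-c\epsilon^2|z-w|^2/r},\tag{7}$$
$$\|K_r(z,\cdot)-g_r(\cdot-z)\|_{L^1(\mathbb R^2)}\le Ce^{-c\epsilon^2d(z)^2/r},\tag{8}$$
$$\|PS(r)\|_{HS}^2\le Cr^{-3/4}.\tag{9}$$

*Proof.* Let $\mathcal E(f)=\frac12\int_G(f_x^2+\epsilon^{-2}f_y^2)$. Since $\mathcal E(f)\ge\frac12\|\nabla f\|^2$, the two-dimensional Nash inequality holds uniformly in $\epsilon$. Davies' method [CKS] then gives (7), which is also the bound used in [CH]. For (8), couple the reflected and the free diffusion until they hit $\partial G$.

To prove (6), choose $R_0$ such that every $z\in G$ lies in an open disc in $G$ of radius $R_0$. Write its centre as $z+n$. For $0<\ell_1\le R_0/8$ put $\ell_2=\min(\ell_1/\epsilon,\sqrt{\ell_1R_0/8})\ge\ell_1$. Among the four rectangles $(\pm[\ell_1,2\ell_1])\times(\pm[\ell_2,2\ell_2])$, take one whose signs agree with those of $n$. For $w$ in this rectangle,
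$$|w-n|^2\le|n|^2-2\ell_1|n|+8\ell_2^2\le R_0^2-\ell_1R_0.$$
So the segment $[z,z+w]$ lies in $G$, and
$$|f(z)|\le|f(z+w)|+2\int_0^1(\ell_1|f_x|+\ell_2|f_y|)(z+sw)\,ds.$$
Average over $w$, bound the right side by its sum over all four rectangles, and apply Young's inequality:
$$\|f\|^2\le C\ell_1^2\,\mathcal E(f)+C(\ell_1\ell_2)^{-1}\|f\|_{L^1}^2.$$
Taking $\ell_1=c\sqrt r$ gives $\|f\|^2\le r\mathcal E(f)+C(\epsilon/r+r^{-3/4})\|f\|_{L^1}^2$.

If $\|f\|_{L^1}=1$ and $y(r)=\|S(r)f\|^2$, then $y'=-2\mathcal E(S(r)f)$, so $(r^2y)'\le C(\epsilon+r^{1/4})$. Thus $\|S(r)\|_{L^1\to L^2}^2\le C(\epsilon/r+r^{-3/4})$, which gives (6).

For (9), we claim that $\int K_r(z,(x,y'))\,dy'\le Cr^{-3/4}$ for $z=(x,y)$. If $r\ge\epsilon^4$, this follows from (6). If $r<\epsilon^4$, the geometric mean of (6) and (7) bounds the integral by $C(\epsilon r)^{-1/2}\le Cr^{-5/8}$. Writing $\mathsf C$ for a component of a cross-section, we obtain
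$$\|PS(r)\|_{HS}^2=\int_\Gamma\frac{dx}{|\mathsf C|}\iint_{\mathsf C\times\mathsf C}K_{2r}((x,y),(x,y'))\,dy\,dy'\le Cr^{-3/4}.\qquad∎$$

Define
$$k_r(z,w,w')=\eta K_r(z,w)K_r(z,w')R_\epsilon(w-w'),\qquad\theta(r)=\frac\gamma{r+\delta^2}+\eta r^{-3/4}.$$
Then $\int_0^T\theta\le C$. By (6) and $R_\epsilon\le C\epsilon\delta^{-2}$,
$$\int k_r(z,w,w')\,dw'\le C\theta(r)K_r(z,w).\tag{10}$$
The whole-plane analogue of the mass of $k_r$ is
$$\bar k(r)=\eta\int g_{2r}R_\epsilon=\frac\gamma r\int e^{-\delta^2|w|^2/4r}(\rho*\rho)(w)\,dw.$$
It satisfies $\bar k(r)\le\gamma\min(1/r,C\delta^{-2})$, so $\int_0^T\bar k\le\kappa+o(1)$. Also $\bar k(r)\sim\gamma/r$ as $r/\delta^2\to\infty$. Moreover, uniformly,
$$\begin{aligned}\iint k_r\,dw\,dw'&=\bar k(r)+o(\gamma)&&\text{if }r\le\gamma^4d(z)^2,\\ \iint k_r\,dz\,dw'&=\bar k(r)+o(\gamma)&&\text{if }r\le\gamma^4d(w)^2.\end{aligned}\tag{11}$$
Indeed, by (8) and $\epsilon\ge\gamma$, both errors are at most $C\gamma\delta^{-2}e^{-c/\gamma^2}$, while $\delta^{-2}\le e^{C/\gamma}$.

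For a continuous martingale with $M_0=0$ and $d\langle M\rangle=A_s\,ds$, Itô's formula and Hölder's inequality give
$$|M_t|_p^2\le(p-1)\int_0^t|A_s|_{p/2}\,ds,\qquad p\ge2.\tag{12}$$
As in [DGu], it matters that the constant tends to $1$ as $p\downarrow2$. The boundary amplifies the noise, and we compensate for this with a weight.

**Lemma 7.** *There is $p>2$ such that solutions of (2) satisfy $\sup_{t,z}|u_t(z)|_p\le C$.*

*Proof.* For $\Lambda\ge1$ put $V(z)=(d(z)^2+\delta^2)^{-\Lambda\gamma}$, so that $1-o(1)\le V\le e^{\Lambda\kappa}+o(1)$. We claim that for $\mu\ge1$,
$$\int_0^Te^{-\mu r}\iint k_r(z,w,w')V(w)\,dw\,dw'\,dr\le\Big(\kappa+\frac C\Lambda+\frac C{\mu^{1/4}}+o(1)\Big)V(z),\tag{13}$$
with $C$ independent of $\Lambda$ and $\mu$.

Call $w$ *bad* if $d(w)^2\le\gamma^{10}(d(z)^2+r)$. The bad set has $K_r(z,\cdot)$-measure $o(1)$, uniformly in $z$ and $r$. To see this, note from (7) that the complement of the disc $B(z,\gamma^{-2}\sqrt r)$ has measure $o(1)$. If $d(z)\ge2\gamma^{-2}\sqrt r$, the disc contains no bad points. Otherwise bad points satisfy $d(w)\le3\gamma^3\sqrt r$. Those in the disc then occupy area at most $C\gamma r$, and $K_r\le C/r$. By (10), bad points contribute $o(1)$ to (13).

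For the other points, since $\gamma^\gamma\to1$,
$$V(w)\le(1+o(1))\,(d(z)^2+r+\delta^2)^{-\Lambda\gamma}.$$
By (11), the range $r\le\gamma^4d(z)^2$ contributes at most $(\kappa+o(1))V(z)$. By (10), the remaining range contributes at most
$$C\int_{\gamma^4d(z)^2}^\infty\frac{\gamma\,dr}{(r+\delta^2)^{1+\Lambda\gamma}}+CV(z)\int_0^\infty e^{-\mu r}r^{-3/4}\,dr\le C\big(\Lambda^{-1}+\mu^{-1/4}\big)V(z).$$
This proves (13).

Choose $\beta_1>\beta$ and $p>2$ with $(p-1)\beta_1^2\kappa<1$. Then $|\sigma(u)|_p^2\le C+\beta_1^2|u|_p^2$. By (12) and the symmetry of $k_r$ in $(w,w')$, the squared $L^p$ norm of the stochastic convolution at $(t,z)$ is at most
$$(p-1)\int_0^t\iint k_r(z,w,w')\,|\sigma(u_{t-r}(w))|_p^2\,dw\,dw'\,dr.$$
Hence the finite number $N=\sup_{t,z}e^{-\mu t/2}V(z)^{-1/2}|u_t(z)|_p$ satisfies
$$N\le C_\Lambda+\Big[\frac{C_\Lambda}\mu+\beta_1\sqrt{(p-1)\big(\kappa+C\Lambda^{-1}+C\mu^{-1/4}+o(1)\big)}\Big]N.$$
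The term $C_\Lambda/\mu$ comes from the drift. Choosing first $\Lambda$ and then $\mu$ large makes the bracket eventually smaller than a constant less than $1$. ∎

## 4. Local equilibrium

For the large deviations we need to allow a general forcing. Call a sequence of $I$-valued predictable fields *admissible* if
$$u_t=S(t)u_0+\int_0^tS(t-s)F_s\,ds+\sqrt\eta\int_0^tS(t-s)\,\sigma(u_s)\,dW^\epsilon_s$$
with $F$ predictable, and if for some $p>2$
$$\sup_{t,z}|\sigma(u_t(z))|_p+\sup_t\mathbb E\|u_t\|_{L^p}^p+\mathbb E\int_0^T\|F_t\|^2dt\le C.$$
Solutions of (2) are admissible by Lemma 7. All uses of uniform integrability below rest on these bounds.

Fix an admissible sequence, and put
$$v_r(t,z)=S(r)u_{t-r}(z),\qquad r_*=\gamma^6,\qquad t_0=2r_*+\delta^2.$$
Write $v(t)=v_{r_*}(t)$ for $t\ge r_*$, and $v(t)=u_0$ for $t<r_*$. Let $\mathbf E$ denote expectation over $\Omega$ and over an independent uniform point $(t,z)\in[t_0,T]\times G$.

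For $r<r'\le t$,
$$v_r(t)-v_{r'}(t)=\int_r^{r'}S(\tau)F_{t-\tau}\,d\tau+M_{r,r'}(t),\tag{14}$$
where $M_{r,r'}(t)$ is the part of the stochastic convolution coming from times in $[t-r',t-r]$. The first term has norm at most $C(r'-r)$ in $L^2(d\mathbb P\,dt\,dz)$. By (10) and (12),
$$|M_{r,r'}(t,z)|_p^2\le C\int_r^{r'}\theta.\tag{15}$$

**Lemma 8.** *Uniformly in $0\le r'\le r_*$ and $0<r\le r'+\delta^2$,*
$$\mathbf E\int K_r(z,w)\,|v_{r'}(t-r,w)-v_{r'}(t,z)|^2\,dw\to0.\tag{16}$$
*Moreover,*
$$\mathbb E\int_0^T\!\!\iint_{G\times G}R_\epsilon(w-w')\,|\sigma(u_t(w))-\sigma(u_t(w'))|^2\,dw\,dw'\,dt\to0.\tag{17}$$

*Proof.* We have $\int K_r(z,w)v_{r'}(t-r,w)\,dw=v_{r'+r}(t,z)$, and $K_r$ preserves Lebesgue measure. Expanding the square, the left side of (16) equals
$$\mathbf E\big[v_{r'}(t-r,z)^2-v_{r'}(t,z)^2\big]+2\,\mathbf E\big[v_{r'}(v_{r'}-v_{r'+r})\big].$$
The first term is $O(r)$, because the time integral telescopes. The second tends to zero by (14) and (15), since $\int_{r'}^{r'+r}\theta\le\gamma\log2+o(1)$.

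Now take $r'=0$ and $r=\delta^2$. Apply (16) to two independent points $w,w'$ with density $K_{\delta^2}(z,\cdot)$. This gives
$$\mathbb E\int_0^T\!\!\iint K_{2\delta^2}(w,w')\,|u_t(w)-u_t(w')|^2\to0.$$
By (8) and $\delta/\epsilon\to0$, the difference $K_{2\delta^2}(w,w')-g_{2\delta^2}(w-w')$ tends to zero in $L^1(G\times G)$. Also $R_\epsilon\le Cg_{2\delta^2}$. Hence $u_t(w)-u_t(w')\to0$ in measure for $R_\epsilon(w-w')\,d\mathbb P\,dt\,dw\,dw'$. Continuity of $\sigma$ and the moment bounds give (17). ∎

**Proposition 9.** *For every continuous $f=O(1+a^2)$ on $I$ and every $\phi\in L^\infty([0,T]\times G)$,*
$$\mathbb E\Big|\int_0^T\big\langle\phi_t,\ f(u_t)-(\mathcal R_\kappa f)(v(t))\big\rangle\,dt\Big|\to0.$$

*Proof.* If $\kappa=0$, then $\int_0^{r_*}\theta\to0$. So $u-v\to0$ in $L^2$, and the claim follows. Assume $\kappa>0$. By the moment bounds we may take $\phi$ continuous on $[0,T]\times\bar G$.

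Let $\zeta$ be any sequence of adapted processes with $|\zeta|\le1$ and $\mathbb E|\zeta_t-\zeta_{t'}|\le C|t-t'|$. Put $\xi(t,z)=\zeta_{t-r_*}\phi_t(z)$. We first show that
$$\mathbf E\big[\xi\,\big(f(u)-(\mathcal R_\kappa f)(v)\big)\big]\to0.\tag{18}$$

**Step 1: the process across scales.** For $s\in[0,\kappa]$ define $r(s)$ by
$$1+r(s)/\delta^2=(1+r_*/\delta^2)^{1-s/\kappa}.$$
Thus $r(0)=r_*$ and $r(\kappa)=0$. Since $\gamma\log\gamma\to0$,
$$\int_{r(s')}^{r(s)}\frac{\gamma\,dr}{r+\delta^2}\to s'-s.\tag{19}$$
Put $Z_s=v_{r(s)}(t,z)\in I$, so that $Z_0=v(t,z)$ and $Z_\kappa=u_t(z)$. These variables are bounded in $L^p$ under $\mathbf E$.

Along a subsequence, $(\xi,(Z_s))$ converges in finite-dimensional distributions to some $(\xi_\infty,(X_s))$, for $s$ in a countable dense set containing $0$ and $\kappa$. By (14), (15) and (19), $\mathbb E|X_{s'}-X_s|^p\le C|s'-s|^{p/2}$. Since $p>2$, $X$ extends to a continuous process on $[0,\kappa]$. Let $\mathcal G_s$ be generated by $\xi_\infty$ and $X|_{[0,s]}$.

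**Step 2: $X$ is self-consistent.** Take $s_1,\dots,s_n\le s<s'<\kappa$ in the dense set. Let $\Psi(t,z)$ be a bounded Lipschitz function of $(\xi,Z_{s_1},\dots,Z_{s_n})$. It is measurable at time $t-r(s)$. With $M=M_{r(s'),r(s)}$ we therefore have $\mathbf E[\Psi M]=0$ and $\mathbf E[\Psi M^2]=\int_{r(s')}^{r(s)}A(r)\,dr$, where
$$A(r)=\mathbf E\Big[\Psi(t,z)\iint k_r(z,w,w')\,\sigma(u_{t-r}(w))\,\sigma(u_{t-r}(w'))\,dw\,dw'\Big].$$
On this range of $r$ we have $r/\delta^2\to\infty$ uniformly. We make three replacements in $A(r)$. Each costs $o(1)\theta(r)$, uniformly in $r$.

1. Replace the product of the two factors $\sigma$ by $h(u_{t-r}(w))$. By symmetry in $(w,w')$, the inner integral changes by
$$\tfrac12\iint k_r\,|\sigma(u_{t-r}(w))-\sigma(u_{t-r}(w'))|^2.$$
By (6), $\int k_r\,dz=\eta K_{2r}(w,w')R_\epsilon(w-w')\le C\theta(r)R_\epsilon(w-w')$, so (17) applies.

2. Replace $\Psi(t,z)$ by $\Psi(t-r,w)$. We have
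$$\mathbf E\int K_r(z,w)\,|\Psi(t,z)-\Psi(t-r,w)|\,dw\to0.$$
For the variables $Z_{s_i}$ this is (16), since $r\le r(s_i)$. For $\xi$ it follows from the continuity assumptions, because by (7) all but $o(1)$ of the mass of $K_r(z,\cdot)$ lies within distance $\gamma$ of $z$. Now use (10), the boundedness of $\Psi$, and the $L^{p/2}$ bound on $h(u)$.

3. Integrate out $z$ and $w'$. If $d(w)\ge\gamma$, then (11) gives the factor $(1+o(1))\gamma/(r+\delta^2)$. The remaining points $w$ form a set of area $o(1)$, on which the factor is at most $C\theta(r)$. Finally shift $t$ by $r$.

We obtain
$$A(r)=\frac\gamma{r+\delta^2}\,\mathbf E[\Psi\,h(Z_\kappa)]+o(1)\theta(r).$$
Together with (14) and (19), this gives
$$\mathbf E[\Psi\,(Z_{s'}-Z_s)]\to0,\qquad\mathbf E\big[\Psi\,\big((Z_{s'}-Z_s)^2-(s'-s)h(Z_\kappa)\big)\big]\to0.$$
Uniform integrability lets us pass to the limit, and continuity extends the resulting identities to all $s<s'\le\kappa$. So $X$ is self-consistent.

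By Theorem 1, $\mathbb E[f(X_\kappa)\mid\mathcal G_0]=\mathcal R_\kappa f(X_0)$. Every subsequence has a further subsequence to which this argument applies, so (18) holds.

**Step 3: convergence in $L^1$.** Let $g(t)$ be the integrand in the proposition. It is adapted and bounded in $L^{p/2}(\Omega)$, uniformly in $t$. Put $\Theta(x)=\sqrt{1+x^2}-1$ and $\zeta_t=\Theta'(\int_0^tg)$. This $\zeta$ satisfies the assumptions above. Hence, by (18),
$$\mathbb E\,\Theta\Big(\int_0^Tg\Big)=\mathbb E\int_0^T\zeta_t\,g(t)\,dt=\mathbb E\int_{t_0}^T\zeta_{t-r_*}\,g(t)\,dt+o(1)\to0.$$
Since $|x|\le\Theta(x)+\sqrt{2\Theta(x)}$, the proof is complete. ∎

**Proof of Theorem 5.** Here $\eta\to0$. Let $\tilde v(t)=S(t)u_0+\int_0^tS(t-s)b(u_s)\,ds$. Since $\int_{r_*}^T\theta\to0$, (14) and (15) give $v-\tilde v\to0$ in $L^2(d\mathbb P\,dt\,dz)$.

The Duhamel operator is compact from $L^2([0,T]\times G)$ to $C([0,T];L^2(G))$, so $\tilde v$ is tight in the latter space. Test against Neumann eigenfunctions and apply Proposition 9 with $f=b$. This shows that every limit point solves the equation for $\bar u$. As $b_\kappa$ is Lipschitz, $v\to\bar u$ in probability in $L^2([0,T]\times G)$. A second application of Proposition 9 finishes the proof. ∎

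## 5. The limit on the graph

In this section $\epsilon\to0$.

By (1) and (6), $\bar S(r)$ is self-adjoint with a kernel bounded by $Cr^{-3/4}$ for $r\le2T$. So $L^2_\Gamma$ has an orthonormal basis of bounded functions $e_j$ with $\bar Le_j=-\mu_je_j$, and
$$\sum_j\frac{e_j^2}{1+\mu_j}\le C.\tag{20}$$

The convergence (1) holds in operator norm. Indeed, suppose $f_n\rightharpoonup f$. Then $S(t)f_n\rightharpoonup\bar S(t)Pf$ by self-adjointness. The convergence is strong because $S(t)f_n$ is bounded in $H^1(G)$. Since $\bar S(t)P$ is compact, norm convergence follows.

Put $e_j^\epsilon=e^{\mu_j}S(1)e_j$, and extend $e\mapsto e^\epsilon$ linearly to the span of the $e_j$. The functional calculus, applied to the continuous function $x\log x$ on $[0,1]$, gives
$$\|e^\epsilon\|_\infty\le C_e,\qquad e^\epsilon\to e,\qquad\mathcal L_\epsilon e^\epsilon\to\bar Le\quad\text{in }L^2(G).\tag{21}$$
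In particular, $S(t)e_j\to e^{-\mu_jt}e_j$ uniformly in $t\in[0,T]$.

**Lemma 10.** *For an admissible sequence, $Pu$ is tight in $\mathcal X$, and $\mathbb E\int_0^T\|v(t)-Pu_t\|^2dt\to0$.*

*Proof.* By the spectral theorem, for $s<t$,
$$\int_0^s\|(S(t-r)-S(s-r))e_j\|^2dr+\int_s^t\|S(t-r)e_j\|^2dr\le2(t-s).$$
So the forcing part of $\langle u_t,e_j\rangle$ is $\frac12$-Hölder, with constant $C(\int\|F\|^2)^{1/2}$.

Convolution with $R_\epsilon$ is an $L^2$ contraction. By (12), the increments of the stochastic part therefore have $L^p(\Omega)$ norm at most $C|t-s|^{1/2}$. Since $p>2$, Kolmogorov's criterion bounds a Hölder norm of this part in $L^2(\Omega)$, uniformly in $j$. The initial-data part is bounded by $\|u_0\|$ and converges uniformly in $t$. As $\sum(1+\mu_j)^{-1}<\infty$, $Pu$ is tight in $C([0,T];H^{-1}_\Gamma)$.

Fix $\tau\in(0,T)$. By (14), (15) and $\gamma\log r_*\to0$,
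$$\mathbb E\int_\tau^T\|v-v_\tau\|^2dt\le C\tau^{1/4}+o(1).$$
The pointwise bound on $\mathbb E\sigma^2(u)$ and (9) give
$$\mathbb E\|PM_{0,\tau}(t)\|^2\le\sum_j\int_0^\tau\mathbb E\|\sigma(u_{t-r})S(r)e_j\|^2dr\le C\int_0^\tau\|PS(r)\|_{HS}^2\,dr\le C\tau^{1/4}.$$
Hence $\mathbb E\int_\tau^T\|Pu-Pv_\tau\|^2dt\le C\tau^{1/4}$.

By norm convergence in (1), both $v_\tau(t)$ and $Pv_\tau(t)$ differ from $\bar S(\tau)Pu_{t-\tau}$ by $o(1)$ in mean square. So both $v$ and $Pu$ are within $C\tau^{1/8}+o(1)$ of $1_{t>\tau}\bar S(\tau)Pu_{t-\tau}$ in $L^2(d\mathbb P\,dt\,dz)$. This last process is the image of $Pu$ under a continuous map from $C([0,T];H^{-1}_\Gamma)$ to $L^2(0,T;L^2_\Gamma)$. Letting $\tau\to0$ proves both claims. ∎

Consequently Proposition 9 holds with $Pu$ in place of $v$:
$$\int_0^T\langle\phi,\ f(u)-(\mathcal R_\kappa f)(Pu)\rangle\,dt\to0\quad\text{in }L^1(\Omega).\tag{22}$$
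Combine this for $f=h$ with (17) and the fact that $R_\epsilon$ is an approximate identity. For bounded deterministic $\phi,\psi$ we get
$$\int_0^T\big\langle\phi\,\sigma(u),\,R_\epsilon*(\psi\,\sigma(u))\big\rangle\,dt-\int_0^T\langle\phi\psi,\sigma_\kappa^2(Pu)\rangle\,dt\to0\quad\text{in }L^1(\Omega).\tag{23}$$
By the moment bounds, the test functions in (22) and (23) may vary along the sequence, provided they are uniformly bounded and converge in $L^2$.

**Proof of Theorem 2.** Tightness follows from Lemmas 7 and 10. For $e$ in the span of the $e_j$, the process
$$N^\epsilon_t=\langle u_t-u_0,e^\epsilon\rangle-\int_0^t\big(\langle u_s,\mathcal L_\epsilon e^\epsilon\rangle+\langle F_s,e^\epsilon\rangle\big)\,ds\tag{24}$$
is a martingale, bounded in $L^p$, with bracket $\eta\int_0^t\langle e^\epsilon\sigma(u),R_\epsilon*(e^\epsilon\sigma(u))\rangle\,ds$. Here $F=b(u)$ and $\eta=1$.

Let $\bar u$ be a limit point of $Pu$. The maps $f\mapsto\int_0^t\langle e,b_\kappa(f)\rangle$ and $f\mapsto\int_0^t\langle e^2,\sigma^2_\kappa(f)\rangle$ are continuous on the $I$-valued elements of $\mathcal X$. By (21)–(23) and uniform integrability,
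$$\langle\bar u_t-Pu_0,e\rangle-\int_0^t\big(\langle\bar u_s,\bar Le\rangle+\langle b_\kappa(\bar u_s),e\rangle\big)\,ds$$
is a continuous martingale in the filtration of $\bar u$, with bracket $\int_0^t\|\sigma_\kappa(\bar u_s)e\|^2ds$.

By (20), these martingales are the coordinates of a square-integrable $H^{-1}_\Gamma$-valued martingale. The representation theorem [DZ, Theorem 8.2] provides $\bar W$. Variation of constants in each coordinate gives the mild form of (4).

*Uniqueness.* Suppose $\sigma_\kappa$ is locally Lipschitz on $I$. Extend $b_\kappa$ and $\sigma_\kappa$ by constants outside $I$. Let $\bar u$ be a solution with $\mathbb E\int_0^T\|\bar u\|^2<\infty$. Let $u^n$ be the solution obtained by Picard iteration, with the same $\bar W$, when $\sigma_\kappa$ is frozen outside $[-n,n]$.

The kernel bound $Cr^{-3/4}$ is integrable. Linear growth and the factorization method [DZ, §5.3] therefore give $\mathbb E\sup_t\|u^n_t\|_\infty\le C$, uniformly in $n$. Let $\tau_n$ be the first time that $\|u^n_t\|_\infty>n$.

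We have $|\sigma_\kappa(a)-\sigma_\kappa(a')|\le C_n|a-a'|$ for all $a$ and all $|a'|\le n$. So $y(t)=\mathbb E\,1_{t<\tau_n}\|\bar u_t-u^n_t\|^2$ satisfies
$$y(t)\le C_n\int_0^t(t-s)^{-3/4}y(s)\,ds.$$
Thus $y=0$. Since $\mathbb P(\tau_n\le T)\to0$, the solution $\bar u$ is a fixed function of $\bar W$.

If $I=\mathbb R$ and $\kappa>0$, then $\sigma_\kappa$ is smooth by Theorem 1. If $\sigma$ is Lipschitz, extend it by zero outside $I$. For $\kappa<\overline Q(\sigma)$, [DG1] provides a solution of the forward-backward SDE whose diffusion coefficient is Lipschitz and vanishes where $\sigma$ does. Started in $I$, it is a self-consistent martingale. By Step 4 of Section 2, its coefficient at the initial time is $\sigma_\kappa$, which is therefore Lipschitz. ∎

## 6. Proof of Theorem 4

The function $\sigma_\kappa$ is bounded, positive and locally Lipschitz. Also
$$\|\bar S(r)\|_{L^2\to L^\infty}=\|\bar S(r)\|_{L^1\to L^2}\le Cr^{-3/8}.\tag{25}$$
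So a mild solution on $\Gamma$ with bounded initial datum and forcing in $L^2(0,T;L^2_\Gamma)$ is bounded.

On a level set of $J$, Gronwall's lemma bounds the forcing in $L^2$. The Duhamel operator is compact into $C([0,T];L^2_\Gamma)$. If $f_n\to f$ in this space and $\varphi_n\rightharpoonup\varphi$, then $\sigma_\kappa(f_n)\varphi_n\rightharpoonup\sigma_\kappa(f)\varphi$. Hence the level sets of $J$ are compact.

**Controlled equations.** Let $\chi$ be predictable and $L^2(\mathbb R^2)$-valued, with $\int_0^T\|\chi\|^2\le N$ almost surely. Shifting $W$ by $\eta^{-1/2}\int\chi$ turns (2) into the equation with forcing
$$F=b(u)+m^\epsilon,\qquad m^\epsilon=\sigma(u)\,(\rho_\epsilon*\chi).$$
Denote its solution by $u^\chi$. Any sequence of such solutions is admissible with $p=4$. Indeed, $\sigma$ is bounded, so (15) controls the stochastic convolution. The forcing is controlled by Gronwall's lemma and by $\|S(r)\|_{L^2\to L^4}\le Cr^{-1/4}$, which follows from (7).

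The functions $m^\epsilon$ lie in a fixed ball of $L^2([0,T]\times G)$, to which we give the weak topology. Since $\eta\to0$, the martingales (24) tend to zero. By (21) and (22), every limit point $(f,m)$ of $(Pu^\chi,m^\epsilon)$ satisfies
$$\partial_tf=\bar Lf+b_\kappa(f)+Pm,\qquad f(0)=Pu_0.\tag{26}$$
Since $\sigma$ is bounded, (22) with $f=h$ extends by density to $\phi\in L^1$, and (23) extends to $\phi,\psi\in L^2$.

**Upper bound.** Let $\Phi$ be bounded and continuous on $\mathcal X$. The variational formula [BD] states that
$$-\eta\log\mathbb Ee^{-\Phi(Pu)/\eta}=\inf_\chi\mathbb E\Big[\frac12\int_0^T\|\chi\|^2+\Phi(Pu^\chi)\Big].$$
Given $\alpha>0$, the usual stopping argument provides $\alpha$-optimal controls with $\int\|\chi\|^2\le N(\alpha,\Phi)$. Let $(f,m,\mathsf e)$ be a limit point in law of $(Pu^\chi,m^\epsilon,\frac12\int\|\chi\|^2)$. For $\psi\in L^2(0,T;L^2_\Gamma)$,
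$$\int\langle m^\epsilon,\psi\rangle=\int\langle\chi,\rho_\epsilon*(\sigma(u^\chi)\psi)\rangle\le\frac12\int\|\chi\|^2+\frac12\int\langle\psi^2,h(u^\chi)\rangle.$$
By (22), almost surely,
$$\int\langle Pm,\psi\rangle-\frac12\int\langle\psi^2,\sigma_\kappa^2(f)\rangle\le\mathsf e.$$
By separability this holds for all $\psi$ simultaneously.

The path $f$ is bounded by (25) and (26), so we may take $\psi=Pm/\sigma_\kappa^2(f)$. This gives $J(f)\le\mathsf e$. Letting $\alpha\to0$,
$$\liminf\big(-\eta\log\mathbb Ee^{-\Phi(Pu)/\eta}\big)\ge\inf(J+\Phi).$$
As $J$ is good, this is equivalent to the large deviation upper bound.

**Lower bound.** Let $J(f)<\infty$, with control $\varphi$. Since $f$ is bounded, $\psi=\varphi/\sigma_\kappa(f)$ lies in $L^2$. Let $\mathbb Q$ be the Girsanov transform of $\mathbb P$ corresponding to the feedback control
$$\chi=\rho_\epsilon*(\sigma(u)\psi).$$
The feedback is essential, because the control must follow the microscopic oscillations of $\sigma(u)$.

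Under $\mathbb Q$, $u$ solves the controlled equation with $m^\epsilon=\sigma(u)\,R_\epsilon*(\sigma(u)\psi)$. By (23) and (26), every limit point $\tilde f$ of $Pu$ solves
$$\partial_t\tilde f=\bar L\tilde f+b_\kappa(\tilde f)+\sigma_\kappa^2(\tilde f)\psi,\qquad\tilde f(0)=Pu_0.$$
The path $f$ solves the same equation, and both paths are bounded. By (25) and the Cauchy–Schwarz inequality,
$$\|f_t-\tilde f_t\|^2\le C\int_0^t(t-s)^{-3/4}\|f_s-\tilde f_s\|^2ds.$$
So $\tilde f=f$, and $\mathbb Q(Pu\in O)\to1$ for every open set $O\ni f$.

By (22), the relative entropy satisfies
$$\eta\operatorname{Ent}(\mathbb Q|\mathbb P)=\frac12\mathbb E_{\mathbb Q}\int\|\chi\|^2\le\frac12\mathbb E_{\mathbb Q}\int\langle\psi^2,h(u)\rangle\to J(f).$$
The entropy inequality $\log\mathbb P(A)\ge-(\operatorname{Ent}(\mathbb Q|\mathbb P)+\log2)/\mathbb Q(A)$ now gives $\liminf\eta\log\mathbb P(Pu\in O)\ge-J(f)$. ∎

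## 7. Proof of Theorem 3

**(a)** The function $\beta^2a^2/(1-\beta^2q)$ solves (3), which gives the formula for $\sigma_\kappa$.

Suppose $\beta^2\kappa\ge1$, and take $0<\beta_1<\kappa^{-1/2}$. Write $\beta W=\beta_1W_1+\sqrt{\beta^2-\beta_1^2}\,W_2$ with $W_1,W_2$ independent. Conditioning the mild equation on $W_1$ shows that $u^1=\mathbb E[u\mid W_1]$ solves (2) with coefficient $\beta_1a$. By Jensen's inequality and Theorem 2,
$$\limsup\mathbb E\sqrt{\langle u_t,1\rangle}\le\lim\mathbb E\sqrt{\langle u^1_t,1\rangle}=\mathbb E\sqrt{\mathsf m_t}.$$
Here $\mathsf m_t=\langle\bar u_t,1\rangle$, and $\bar u$ solves the linear equation on $\Gamma$ with coefficient $\tilde\beta=\beta_1/\sqrt{1-\beta_1^2\kappa}$.

The process $\mathsf m$ is a nonnegative martingale with $d\langle\mathsf m\rangle=\tilde\beta^2\|\bar u\|^2dt\ge\tilde\beta^2\mathsf m^2dt/|G|$. Itô's formula gives $\mathbb E\sqrt{\mathsf m_t}\le\sqrt{\mathsf m_0}\,e^{-\tilde\beta^2t/(8|G|)}$. Let $\beta_1\uparrow\kappa^{-1/2}$.

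**(b)** Both upper bounds follow from (5), applied to $X^a$ at $s=0$. Take $Q=\lambda^2a^2$ in the first case and $Q=Ca+c_1a^2$ in the second.

For the lower bound, choose $\alpha>0$ with $q_1:=\lambda^{-2}+2\alpha<\kappa$. Let
$$\underline H(q,a)=\frac{a^2}{A(q)+B(q)a},$$
where
$$A'=-\vartheta,\qquad B'=\frac{2\vartheta^{3/2}B}A,\qquad\vartheta=\min\big(1,\sqrt{A/\alpha}\big),\qquad A(0)=\lambda^{-2}+\alpha.$$
The function $A$ reaches $0$ at time $q_1$. The increasing function $B$ stays finite, because
$$\log\frac{B(q_1)}{B(0)}=\int_0^{A(0)}\frac{2\sqrt\vartheta}A\,dA<\infty.$$

With $x=Ba/A$, the inequality $\partial_q\underline H\le\frac12\underline H\,\underline H''$ is equivalent to $\vartheta-2\vartheta^{3/2}x\le(1+x)^{-2}$. It holds because
$$(1+x)^{-2}\ge\vartheta(1+\sqrt\vartheta\,x)^{-2}\ge\vartheta-2\vartheta^{3/2}x.$$

Choose $a_1\in I^\circ$ with $h(a)\ge a^2/A(0)$ on $[0,a_1]$. Then choose $B(0)$ with $a_1/B(0)\le\min_{q\le\kappa}H(q,a_1)$. Since $0\le\underline H''\le2/A$, comparison gives $H\ge\underline H$ on $[0,q_1)\times[0,a_1]$. Hence $H(q_1,a)\ge a/B(q_1)$ there. This linear function is a stationary solution, so a second comparison gives $H(\kappa,a)\ge a/B(q_1)$ on $[0,a_1]$.

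**(c)** Here $H$ is defined for all $q\ge0$. By self-consistency, $qH(q,a)$ is the variance of a $[0,1]$-valued variable with mean $a$. So $qH(q,a)\le a(1-a)$. For $0<a_1<a_2<1$, the reverse form of (5) with a cap gives
$$qH(q,a)\ge\frac{cq}{1+cq}(a-a_1)(a_2-a).$$
Therefore $qH(q,a)\to a(1-a)$ uniformly as $q\to\infty$. The solution of (3) with initial datum $\Lambda^2\sigma^2$ is $\Lambda^2H(\Lambda^2q,\cdot)$, and the claim follows. ∎
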